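# The small sphere limit of the Wang–Yau quasi-local mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Wang and Yau computed the small sphere limit of the Wang–Yau *energy* along power series families of observers. We compute the limit of the Wang–Yau *mass*, the infimum over all admissible observers, both with matter and in vacuum. When the limiting energy-momentum is timelike, we prove that every sufficiently small sphere has a unique global minimizer of the energy. The main tool is a new sharp Minkowski inequality for spacelike spheres with convex projection.

## 1. Introduction

Let Σ be a spacelike 2-sphere with spacelike mean curvature vector. Let σ be its metric, dμ its area element, H the norm of its mean curvature vector, and α the normal connection form in mean curvature gauge. For a smooth function τ put
$$g=\sigma+d\tau^2,\qquad W=\sqrt{1+|\nabla\tau|^2}.$$
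Let 𝒞 be the set of τ for which g has positive Gauss curvature. For τ∈𝒞, let M(g) be the total mean curvature of the convex isometric embedding of g in ℝ³. The Wang–Yau energy [WY, §2] is given by
$$8\pi E(\tau)=M(g)-\min_\theta\int\big(HW\cosh\theta+\theta\Delta\tau-\alpha(\nabla\tau)\big)d\mu. \tag{1.1}$$

A function τ∈𝒞 is *admissible* if Jang's equation with boundary value τ is solvable on a spacelike filling of Σ and the resulting generalized mean curvature is positive [WY, Definition 5.1]. The mass $m_{WY}(\Sigma)$ is the infimum of E over admissible τ. It is nonnegative under the dominant energy condition [WY, Theorem A].

Fix a point o of a smooth spacetime satisfying the dominant energy condition, and an orthonormal frame $e_0,\dots,e_3$ at o. Let $\Sigma_r$ be the cut of the future light cone of o at affine distance r, normalized by $e_0$ and parametrized by $x\in S^2$. For a∈ℝ³ put $T_a=\sqrt{1+|a|^2}\,e_0+a^ie_i$. We consider two cases.

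**(M) Matter.** Let T be the stress-energy tensor at o. Set
$$k=3,\qquad V=T(e_0,\cdot),\qquad G(a)=\tfrac{4\pi}3T(e_0,T_a).$$

**(V) Vacuum near o.** Let Q be the Bel–Robinson tensor and 𝖤 the electric part of the Weyl tensor at o. Set
$$k=5,\qquad V=Q(e_0,e_0,e_0,\cdot),\qquad G(a)=\frac1{90}\Big[Q(e_0,e_0,e_0,T_a)+\frac{|\mathsf E|^2}{2\sqrt{1+|a|^2}}\Big].$$

In both cases V is nonnegative on the future cone. In case (V), $V(e_0)\ge|\mathsf E|^2$.

### Previous results

We use the following computation.

**Theorem 0** (Chen–Wang–Yau [CWY1, Theorems 1.1(1) and 1.2(1)]). *For each a there is a family of time functions $r\big(a\cdot x+r^2\varphi_a+O(r^3)\big)$ on $\Sigma_r$ whose energy is $r^kG(a)+o(r^k)$. In case (V) this family solves the optimal embedding equation to leading order.*

For timelike V, [CWY1] also finds a locally minimizing series in case (M). In case (V) it shows that inf G is the infimum of $\lim r^{-5}E$ over power series families. These results take the limit before the infimum, and they involve only embeddings close to the round one, with bounded boost. They therefore do not determine the limit of the mass.

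Later work treats another family of spheres [CWWY] and an anti-de Sitter reference [C1]. Local minimality is studied in [MTX, MT, CWY2, C2]. Minimality among axisymmetric competitors is proved in [CWY2] under a pointwise mean curvature inequality, and that paper asks whether optimal embeddings minimize globally. Chow [Ch] recently showed that the infimum defining the mass need not be attained. I know of no earlier determination of the small sphere limit of the mass.

### New results

**Theorem A.** *In each of the cases (M) and (V) the following hold.*

1. *With no assumption on V,*
$$\lim_{r\to0}r^{-k}m_{WY}(\Sigma_r)=\inf_{a}G(a).$$
*In case (M) this equals $\frac{4\pi}3\sqrt{-\langle V,V\rangle}$.*

2. *Suppose V is timelike. For all small r, the energy of $\Sigma_r$ has a minimizer $\tau_r$ on the whole of 𝒞, unique up to an additive constant. It is admissible and solves the optimal embedding equation exactly. Moreover $r^{-1}\tau_r\to a_*\cdot x$ smoothly modulo constants, where $a_*$ minimizes G, and $r^{-k}m_{WY}(\Sigma_r)$ extends smoothly to r=0.*

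The global control comes from the following inequality, which has no smallness assumption.

**Theorem B.** *Let σ be any smooth metric on S², and suppose that $g=\sigma+d\tau^2$ has positive curvature. Then*
$$M(g)\ \ge\ \min_{c\in\mathbb R,\ b>\max|\tau-c|}\Big(4\pi b+\int\frac{b\,d\mu}{b^2-(\tau-c)^2}\Big).$$
*Equality holds when σ is round and τ is any linear function.*

For constant τ this is Minkowski's inequality $M^2\ge16\pi\,\mathrm{Area}$. The recent extensions [LL, WW] of that inequality bound the unweighted area. For our purpose it is essential that equality holds at every boost.

**Corollary C.** *If div α=0 and $\int H^2d\mu\le16\pi$, then for every τ∈𝒞,*
$$E(\tau)\ge\sqrt{\frac{|\Sigma|}{16\pi}}\Big(1-\frac1{16\pi}\int H^2d\mu\Big).$$
*In particular, the Wang–Yau mass of such a surface is at least its Hawking mass.*

Section 3 proves Theorem B. Sections 4 and 7 show that a time function of small energy is weakly close to a linear function of bounded slope. Section 5 proves local minimality in that weak topology.

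## 2. Preliminaries

Write $\sigma_0$, $\Delta_0$ and dω for the round metric, its Laplacian and its area element. Let K be the curvature of σ. For the convex embedding X of g, write ν, A, $\hat H$, $\hat K$ and $d\hat\mu=Wd\mu$ for the outer normal, second fundamental form, mean curvature, Gauss curvature and area element. Put $\Pi=\hat Hg^{-1}-A$. We use these classical facts [N, P, S].

**(F1)** The convex embedding exists, is unique up to congruence, and is infinitesimally rigid. The map g↦A is smooth from $C^{m+2,1/2}$ to $C^{m,1/2}$ for m≥1, the linearized Gauss–Codazzi system being elliptic and injective. Also $\operatorname{div}_g\Pi=0$ and $\operatorname{div}_g(\Pi\,dX)=-2\hat K\nu$. The first variation of M is $\delta M=\frac12\int\Pi\cdot\delta g\,d\hat\mu$ [WY, §6].

**(F2)** For a convex body with support function h, put $\varrho(h)=\nabla^2h+h\sigma_0$. Then $M=2\int h\,d\omega$ and $\mathrm{Area}=\int(h^2-\frac12|\nabla h|^2)d\omega$. For $h\in H^2$ the area measure is $\det\varrho(h)\,d\omega$. The mean curvature measure is weakly continuous under Hausdorff convergence.

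**(F3)** Hausdorff convergence of convex surfaces implies uniform convergence of their intrinsic distances (Alexandrov). Combined with Pogorelov's uniqueness theorem, this gives a converse. If the intrinsic distances of parametrized convex surfaces converge uniformly to that of a convex surface, then the parametrized surfaces converge uniformly to it, after congruences.

Let $D=\nabla^2\tau/W^2$, which is the g-Hessian of τ. With determinants taken relative to σ, we have $\hat K=K/W^2+\det D$ [WY, §3]. Integrating
$$\operatorname{div}\big(W^{-2}\operatorname{cof}(\nabla^2\tau)\nabla\tau\big)=2\det D+K/W^2-K$$
gives
$$\int(\hat K+\det D)\,d\mu=4\pi. \tag{2.1}$$

For b>max|τ| set
$$w(t)=\frac b{b^2-t^2},\qquad \Phi_b=4\pi b+\int w(\tau)\,d\mu,\qquad B_\pm=\frac AW\pm D-\frac\sigma{b\pm\tau}.$$
Since Π is divergence free,
$$M=\int\Pi\cdot\big(g-\operatorname{Hess}_g\tfrac{\tau^2}2\big)d\hat\mu=\int\big(\operatorname{tr}\tfrac AW-\tau\operatorname{cof}(\tfrac AW)\cdot D\big)d\mu.$$
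Using (2.1) and $\det(A/W)=\hat K$, we obtain
$$M-\Phi_b=-\frac12\sum_\pm\int(b\pm\tau)\det B_\pm\,d\mu. \tag{2.2}$$

The tensors $A/W\pm D$ are the null second fundamental forms of the surface (τ,X) in Minkowski space, for the outward null normals with time component ±1. Suppose $\sigma=\sigma_0$, $\tau=a\cdot x$ and $b=\sqrt{1+|a|^2}$. In the rest frame of this round sphere the two normals are $(x\pm\partial_t)/(b\pm\tau)$, so $B_\pm=0$. Hence the equality statement of Theorem B follows from the inequality.

## 3. Proof of Theorem B

Let Ω be a smooth convex body whose boundary metric g has positive curvature. For a 1-Lipschitz function v on ∂Ω, put $d\mu_v=(1-|dv|_g^2)^{1/2}d\hat\mu$ and
$$P(v)=\inf_{p>\max v}\Big(2\pi p+\frac12\int\frac{d\mu_v}{p-v}\Big),\qquad\Phi(v)=P(v)+P(-v),\qquad\Psi(\Omega)=\max_v\Phi(v).$$
The maximum exists because Φ is invariant under adding constants and is upper semicontinuous, by concavity of the square root. The right side of Theorem B is Φ(τ). So we must prove M≥Ψ.

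The functional Φ was suggested by the Hilbert–Einstein functional of cones used in [BI].

Ψ is homogeneous of degree one under scaling. If Ω⊂Ω′, nearest point projection identifies the boundaries so that g′≥g. Differentiating along $g+t(g'-g)$ gives
$$d\mu'_v-d\mu_v\ge(1-|dv|_g^2)^{1/2}(d\hat\mu'-d\hat\mu)\ge0. \tag{3.1}$$
Thus Ψ is monotone under inclusion.

Every planar section of Ω has perimeter at most M/π. Hence the intrinsic diameter of ∂Ω is at most M/2π, and
$$\Psi\le M+\sqrt{16\pi\,\mathrm{Area}}\le2M.$$

Suppose, for a contradiction, that $\lambda=\inf M/\Psi<1$. Consider bodies with M=1 and $\Psi\ge(1+1/\lambda)/2$. Their areas are bounded below. By Bishop–Gromov, intrinsic balls of radius s≤1 have area at least cs². In Steps 1 and 2, τ maximizes Φ on such a body, $d\mu=d\mu_\tau$, and all constants depend only on λ.

### Step 1. The weight is bounded

Normalize max τ=0 and put $f(q)=2\pi q+\frac12\int(q-\tau)^{-1}d\mu$. Let p≥0 be its unique minimum point on [0,∞). Then $\int(p-\tau)^{-2}d\mu\le4\pi$, with equality if p>0. In particular p≤C. We show that p≥c.

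For p<s≤1 and 0<η<1, put
$$U_s=\{\tau>-s\},\qquad v=\tau-\eta(\tau+s)_+,\qquad\tau_t=\tau+t(v-\tau).$$
Then $d\mu_v\ge d\mu$ everywhere, and $d\mu_v\ge\sqrt\eta\,d\hat\mu$ on $U_s$. By concavity,
$$d\mu_{\tau_t}\ge(1-t)d\mu+t\,d\mu_v. \tag{3.2}$$
Since $\tau_t\le\tau$, we have $P(-\tau_t)\ge P(-\tau)$. Maximality therefore gives $P(\tau_t)\le f(p)$.

On the other hand, $\max\tau_t=-t\eta s$ and $q-t\eta s-\tau_t\le q-\tau$. With $\delta=\mu_v(U_s)-\mu(U_s)$, this gives
$$P(\tau_t)\ge\inf_{q>0}\Big[f(q)+t\Big(\frac{\delta}{2(q+s)}-2\pi\eta s\Big)\Big].$$
If $\delta>12\pi\eta s^2$, the right side exceeds f(p) for small t. Indeed, the coefficient of t is uniformly positive for q≤2s, while $f(q)\ge f(2s)>f(p)$ for q≥2s. Hence $\delta\le12\pi\eta s^2$, and
$$\mu(U_s)\ge(c\sqrt\eta-12\pi\eta)s^2.$$
Fixing η small, we get
$$4\pi\ge\int_0^\infty\frac{2\mu(U_s)}{(p+s)^3}ds\ge c\int_p^1\frac{ds}s.$$
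So p≥c.

The same argument applies to −τ. After adding a constant to τ, we therefore have $\Phi(\tau)=\Phi_b$ with
$$|\tau|\le b-c,\qquad b\le C,\qquad\int\frac{d\mu}{(b\pm\tau)^2}=4\pi. \tag{3.3}$$

### Step 2. The maximizer is smooth and W≤C

Inequality (3.2) holds for every 1-Lipschitz v. Inserting it into Φ gives a lower bound for $\Phi(\tau_t)$ which is smooth in t, because the minima in p are now nondegenerate. Hence
$$\int w(\tau)(d\mu_v-d\mu)+\int w'(\tau)(v-\tau)\,d\mu\le0. \tag{3.4}$$

Extend w from a neighbourhood of the range of τ to ℝ so that c≤w≤C and |w′|+|w″|≤C. Put
$$I(v)=\int w(v)\,d\mu_v-\frac\Lambda2\int(v-\tau)^2d\hat\mu.$$
With $W=(1-|y|^2)^{-1/2}$, the second derivative of $w(z)\sqrt{1-|y|^2}$ in the direction (ζ,ξ) is
$$w''\zeta^2/W-2w'W\zeta\,(y\cdot\xi)-wW|\xi|^2-wW^3(y\cdot\xi)^2\le C\zeta^2-w|\xi|^2.$$
So I is strictly concave for a large fixed Λ.

Applying (3.4) with $\tau_t$ in place of v gives
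$$I(\tau_t)-I(\tau)\le t\int w'(\tau)(v-\tau)(d\mu_{\tau_t}-d\mu)+O(t^2)=o(t).$$
Thus τ is the unique maximizer of I.

In terms of the metric $g-dv^2$, with $W^2=1+|\nabla v|^2$, the Euler–Lagrange equation of I is
$$\mathfrak h:=\frac{\Delta v}W=-W\frac{w'(v)}{w(v)}+\frac{\Lambda(v-\tau)}{w(v)}. \tag{3.5}$$
Temporarily replace τ in (3.5) by a smooth 2-Lipschitz approximation. The maximum principle gives |v|≤C for any smooth solution.

We next prove a gradient bound of the type found in [B, G]. Put $\mathsf A=\nabla^2v/W$. Then $\nabla W=\mathsf A\nabla v$, and Bochner's formula gives
$$\Delta W=W|\mathsf A|^2+\nabla\mathfrak h\cdot\nabla v+W\hat K|\nabla v|^2.$$
Suppose ∇v≠0 at a maximum of log W+Lv. At that point 𝖠 has the eigenvalue −LW. Also $|\mathfrak h|\le CW$ and $|\nabla\mathfrak h\cdot\nabla v|\le C(L+1)W^3$. Since $\hat K>0$,
$$0\ge\Delta(\log W+Lv)\ge(\mathfrak h+LW)^2-C(L+1)W^2.$$
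This is impossible for large L. Hence W=1 at the maximum, and W≤C everywhere.

The equation is therefore uniformly elliptic, and strict concavity makes its linearization invertible. The continuity method [GT], deforming (w,τ) linearly to (1,0), produces a solution. Removing the approximation, we obtain a critical point of I with W≤C. By strict concavity it is τ. Thus τ is smooth and
$$w\Delta\tau+w'W^2=0. \tag{3.6}$$

Put $S=w(\tau)W^{-1}\sigma^{-1}$, where $\sigma=g-d\tau^2$. At fixed τ,
$$\delta\int w\,d\mu=\frac12\int S\cdot\delta g\,d\hat\mu.$$
By (3.6) and diffeomorphism invariance, $\operatorname{div}_gS=0$. The g-eigenvalues of S are wW and w/W.

### Step 3. An extremal body

Take a minimizing sequence for M/Ψ with M=1, whose support functions $h_n$ converge uniformly to the support function h of a convex set Ω.

The heat semigroup on S² is an average of rotations. So $e^{t(\Delta_0+2)}h_n$ is a support function, with $M=e^{2t}$. It increases in t, because $\Delta_0+2=\operatorname{tr}\varrho$. By (3.1) and Steps 1 and 2, for 0<t≤1,
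$$c\big[\mathrm{Area}(e^{t(\Delta_0+2)}h_n)-\mathrm{Area}(h_n)\big]\le e^{2t}/\lambda-\Psi(h_n).$$

Let n→∞ and expand h in spherical harmonics $h^{(l)}$. With $m_l=l(l+1)-2$, (F2) gives
$$\sum_{l\ge2}m_l(1-e^{-2m_lt})\|h^{(l)}\|_2^2\le Ct.$$
Letting t→0 shows that $h\in H^2$. So the area measure of Ω is absolutely continuous. It is also nonzero, so Ω has interior.

From now on let $\Omega_n$ be the smooth, positively curved body with support function $e^{\Delta_0/n}h$. By monotonicity and homogeneity of Ψ, this is again a minimizing sequence. Its area densities $1/\hat K_n$ converge in $L^1(d\omega)$. Therefore
$$\sup_n\hat\mu_n\{\hat K_n<\delta\}\to0\qquad(\delta\to0). \tag{3.7}$$

Identify all the boundaries by radial projection. The metrics $g_n$ are uniformly equivalent and converge almost everywhere to the metric g of ∂Ω. Along a subsequence, the maximizers $\tau_n$ converge uniformly to some τ, and $b_n\to b$.

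Equation (3.6) reads $\operatorname{div}_{g_n}(wW\nabla^{g_n}\tau_n)=-w'/W$. It is uniformly elliptic with bounded right side. Testing it with $\tau_n-\tau$ gives strong convergence of gradients. So (3.3), the bound on W, and the weak form of (3.6) pass to the limit, and $S_n\to S$ in L¹.

### Step 4. The mean curvature measure of Ω equals $\lambda\operatorname{tr}_gS\,d\hat\mu$

Let u be a function on ∂Ω with $f=\Delta_gu\in L^\infty$. Choose $\delta_n\to0$ so slowly that $1-\lambda\Psi(\Omega_n)=o(\delta_n)$. Put
$$f_n=(f-c_n)\,\mathbf 1_{\{\hat K_n\ge\sqrt{\delta_n}\}},$$
with the constant $c_n$ chosen to give mean zero. By (3.7), the $f_n$ are bounded and converge to f in L². By the De Giorgi–Nash estimate, suitably normalized solutions of $\Delta_{g_n}u_n=f_n$ converge uniformly to u. Smoothing $f_n$ inside $\{\hat K_n>\sqrt{\delta_n}/2\}$ preserves all of this, so we take $f_n$ and $u_n$ smooth.

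For $|s|\le\delta_n$ and large n, the metric $e^{2su_n}g_n$ has curvature $e^{-2su_n}(\hat K_n-sf_n)>0$, and $\tau_n$ is still 1-Lipschitz for it. By (F3), its embedding converges to ∂Ω, uniformly in s. By (F1) and (F2), dM/ds converges uniformly to $\int u\,d\mathsf H$, where 𝖧 is the mean curvature measure of Ω.

Evaluating at $s=\pm\delta_n$ gives
$$0\le M-\lambda\Phi(\tau_n)=\pm\delta_n\Big(\int u\,d\mathsf H-\lambda\int u\operatorname{tr}_gS\,d\hat\mu\Big)+o(\delta_n).$$
So the bracket vanishes. Such functions u are dense in $C^0$, since $(1-t\Delta_g)^{-1}\varphi\to\varphi$ uniformly as t↓0 for continuous φ. This proves the claim.

### Step 5. Contradiction

The convex surface ∂Ω has bounded mean curvature, so it is $C^{1,1}$. The bounded tensor Π−λS is trace free and weakly divergence free. In isothermal coordinates it is the real part of a holomorphic quadratic differential on the sphere, so it vanishes.

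Taking determinants gives $\hat K=\lambda^2w(\tau)^2$. Bootstrapping this equation together with (3.6) shows that g and τ are smooth in isothermal coordinates.

By (3.6), $\det D\le(\frac12\operatorname{tr}D)^2=(w'/2w)^2$. Also
$$w^2+(w'/2w)^2=\tfrac12\big[(b-\tau)^{-2}+(b+\tau)^{-2}\big].$$
Now (2.1) and (3.3) give
$$4\pi\le\int\big(\lambda^2w^2+(w'/2w)^2\big)d\mu=4\pi-(1-\lambda^2)\int w^2d\mu<4\pi.$$
This contradiction proves Theorem B. ∎

## 4. A global lower bound for the energy

For τ∈𝒞 and b>max|τ|, put
$$u=\frac\tau b,\qquad N=\Big(\frac{b^{-2}+|\nabla u|^2}{1-u^2}\Big)^{1/2},\qquad R=\Delta u+HNu,\qquad\mathfrak m=4\pi-\frac14\int H^2d\mu.$$
Substitute $\theta=\operatorname{artanh}u+\vartheta$ in (1.1). We have
$$HW\cosh\theta=bHN(\cosh\vartheta+u\sinh\vartheta),\qquad w(\tau)+\nabla(\operatorname{artanh}u)\cdot\nabla\tau=bN^2.$$
This gives the exact identity
$$8\pi E(\tau)=(M-\Phi_b)+bJ,\qquad J=\mathfrak m-\int u\operatorname{div}\alpha\,d\mu+Z, \tag{4.1}$$
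where
$$Z=\int\Big(N-\frac H2\Big)^2d\mu+\max_\vartheta\int\Big[-\vartheta R-HN\big(\cosh\vartheta-1+u(\sinh\vartheta-\vartheta)\big)\Big]d\mu.$$
Both terms of Z are nonnegative; for the second, take ϑ=0.

The minimum in Theorem B is attained, because the integral there diverges as b decreases to max|τ−c|. Call (τ,b) *balanced* if it is attained at this b with c=0. Every τ∈𝒞 can be balanced by adding a constant. For a balanced pair, Theorem B and the relations $\int(b\pm\tau)^{-2}d\mu=4\pi$ give
$$8\pi E(\tau)\ge bJ,\qquad 4\pi b^2\ge|\Sigma|. \tag{4.2}$$
If div α=0 then J≥𝔪. This proves Corollary C.

### Rescaled small spheres

In normal coordinates at o, $\Sigma_r=\{x^0=r,\ |x|=r\}$. Rescale lengths by 1/r and put ε=r². The rescaled data are smooth in r up to r=0, and
$$(\sigma,H,\alpha)=(\sigma_0,2,0)+\varepsilon(\sigma_2,H_2,\alpha_2)+O(r^3).$$
Write $E_r$ and $\mathcal C_r$ for the rescaled energy and its domain. The physical energy of rτ is $rE_r(\tau)$. Put $\mathbf p=-\int x\operatorname{div}\alpha\,d\mu$.

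Define $[f]=\int\min(|f|,|f|^2)\,d\mu$, and write $f=O_*(s)$ if $[f]\le Cs^2$. Equivalently, $f=f_1+f_2$ with $\|f_1\|_2\le Cs$ and $\|f_2\|_1\le Cs^2$. In that case
$$\int|Ff|\,d\mu\le Cs\|F\|_2+Cs^2\|F\|_\infty. \tag{4.3}$$
Let $\bar f$ denote the truncation of f to [−1,1].

**Lemma 1.** *Suppose r is small and $s^2:=Z+\varepsilon^2\le1$. Let v·x be the $L^2(d\omega)$ projection of u onto the linear functions. Then*
$$\|N-1\|_2+\|u-v\cdot x\|_{H^1}+\big||v|^2+b^{-2}-1\big|\le Cs,\qquad\Delta(u-v\cdot x)=O_*(s),$$
*and*
$$J\ge\mathfrak m+\mathbf p\cdot v+\tfrac12Z-C\varepsilon^2. \tag{4.4}$$
*The constants do not depend on b.*

*Proof.* The first term of Z gives $\|N-1\|_2\le Cs$. For |ϑ|≤1, the integrand of the second term is at least $-\vartheta R-C\vartheta^2-C(N-1)^2$. Taking $\vartheta=-c\bar R$ with c small gives $R=O_*(s)$.

Hence the bounded function $\delta=u-v\cdot x$ satisfies $(\Delta+2)\delta=O_*(s)$. Integrating this against 1 and against δ gives
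$$\Big|\int\delta\,d\mu\Big|\le Cs,\qquad\int(|\nabla\delta|^2-2\delta^2)\,d\mu\le Cs\|\delta\|_2+Cs^2.$$
Since δ has no linear part and the next eigenvalue of $-\Delta_0$ is 6, we get $\|\delta\|_{H^1}\le Cs$. Then $\Delta\delta=O_*(s)$.

Integrating $N^2(1-u^2)=b^{-2}+|\nabla u|^2$ gives the estimate for |v|. Finally, $|\int\delta\operatorname{div}\alpha\,d\mu|\le C\varepsilon s$, which gives (4.4). ∎

## 5. Local minimality in a weak topology

Define $\mathcal L_r(\tau)$ by $8\pi\,dE_r(\tau)\xi=\int\xi\,\mathcal L_r(\tau)\,d\omega$. The optimal embedding equation is $\mathcal L_r(\tau)=0$. It holds for r=0 and τ=a·x, and the linearization there is
$$\mathcal L'\varphi=\frac{\Delta_0(\Delta_0+2)\varphi}{2\sqrt{1+|a|^2}}. \tag{5.1}$$

To see this, consider an isometric embedding $(st,\ x+O(s^2))$ of $\sigma_0$ in Minkowski space, where t is a function on S². By [CWY3, Lemmas 4 and 5], its data satisfy
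$$H_0=2+O(s^2),\qquad \operatorname{div}\alpha_0=\tfrac s2\Delta_0(\Delta_0+2)t+O(s^2).$$
Its boosted time function $a\cdot x+s\sqrt{1+|a|^2}\,t+O(s^2)$ solves the optimal embedding equation for these data. So for the round data, $\mathcal L_0=\operatorname{div}\alpha_0+O(s^2)$, which is (5.1).

Let ℋ be the space of affine functions on S². Orthogonality is taken in $L^2(d\omega)$.

Throughout this section we consider sequences, with the index suppressed, such that r→0, $\tilde\tau\to a\cdot x$ smoothly, and $\tau\in\mathcal C_r$. Put $\xi=\tau-\tilde\tau$. Tildes mark the quantities belonging to the convex surface with metric $\tilde g=\sigma+d\tilde\tau^2$.

**Lemma 2.** *Suppose s→0, $\|\xi\|_{H^1}^2+[\Delta\xi]\le C_1s^2$, and $\|\nabla\xi\|_2\le(\gamma+o(1))s$. Then $\|\xi\|_\infty\le Cs$ and*
$$8\pi\big(E_r(\tau)-E_r(\tilde\tau)\big)\ge\int\xi\,\mathcal L_r(\tilde\tau)\,d\omega+c[\Delta\xi]-(\kappa(\gamma)+o(1))s^2.$$
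*The function κ depends only on $C_1$ and a, and κ(γ)→κ(0)=0 as γ→0.*

*Proof.* **(a) Second derivatives.** The operator $\nabla^2\Delta^{-1}$ is bounded on L² and of weak type (1,1). Hence $\int\min(|\nabla^2\xi|^2,1)\,d\mu\le Cs^2$. In particular $\mathcal B=\{|\nabla^2\xi|>1\}$ has measure O(s²).

Since $\tau\in\mathcal C_r$, we have $\det\nabla^2\tau>-KW^2$. Using $|\nabla^2\tau|^2=(\Delta\tau)^2-2\det\nabla^2\tau$, we get
$$|\nabla^2\xi|\le|\Delta\xi|+C(1+|\nabla\xi|),\qquad\det\nabla^2\xi\ge-C(1+|\nabla\xi|^2+|\nabla^2\xi|).$$
Integrate these inequalities over ℬ. The first shows that $\nabla^2\xi=O_*(s)$. The second then shows that the negative part of $\det\nabla^2\xi$ has integral O(s²).

Since $\int\det\nabla^2\xi=\frac12\int K|\nabla\xi|^2$, it follows that $\|\det\nabla^2\xi\|_1\le Cs^2$. The formula $\hat Kd\hat\mu=(K/W+\det\nabla^2\tau/W^3)d\mu$ now gives
$$\hat K\,d\hat\mu=\tilde K\,d\tilde\mu+O_*(s)\,d\mu. \tag{5.2}$$

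We also have $\|\xi\|_{W^{2,1}}\le Cs$. In dimension two this bounds $\|\xi\|_\infty$, and the integral of |∇ξ| over any great circle, by Cs.

Consequently the distances of g converge uniformly to that of the spheroid $\sigma_0+d(a\cdot x)^2$. The upper bound and equicontinuity follow by using broken great-circle paths. The lower bound is lower semicontinuity of length in S²×ℝ.

By (F3) we may assume that $U=X-\tilde X\to0$ uniformly. By convexity, $e=|\nu-\tilde\nu|\to0$ uniformly. Position X so as to minimize $\|U\|_2$. Then U is orthogonal to the infinitesimal rigid motions of $\tilde X$.

**(b) The normals.** Let $y=h-\tilde h$ be the difference of the support functions. Then y→0 in C¹. The point of X with normal ω is $\nabla h+h\omega$, and $\tilde X$ is uniformly convex. Hence
$$|y\circ\nu|\le|U|+Ce^2,\qquad e\le C\big(|U|+|y\circ\nu|+|\nabla y\circ\nu|\big). \tag{5.3}$$

The tensor $\operatorname{cof}\varrho(h+\tilde h)$ is divergence free and uniformly positive. Therefore
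$$\begin{aligned}\int y\big(\det\varrho(\tilde h)-\det\varrho(h)\big)d\omega&=\frac12\int\Big[\operatorname{cof}\varrho(h+\tilde h)(\nabla y,\nabla y)-y^2\operatorname{tr}\varrho(2\tilde h+y)\Big]d\omega\\&\ge c\|\nabla y\|_2^2-C\|y\|_2^2.\end{aligned}$$
In the last step we used $\int y^2\Delta_0y=-2\int y|\nabla y|^2$.

Pull these integrals back by ν, so that $d\omega=\hat Kd\hat\mu$. We have $\det\varrho(\tilde h)\circ\nu=1/\tilde K+O(e)$. By (5.2), the left side becomes
$$\int(y\circ\nu)\big(O_*(s)+O(e)\big)d\mu.$$
On the right side, (5.2) and (4.3) allow us to replace $\hat Kd\hat\mu$ by $\tilde Kd\tilde\mu$, at the cost of changing constants and adding o(s²). With (5.3) and (4.3), we conclude that
$$\|e\|_2^2\le C(\|U\|_2^2+s\|U\|_2)+o(s^2).$$

**(c) The differentials.** The normal part of dU is $\tilde\nu\cdot dU=(\tilde\nu-\nu)\cdot dX$, which is $O(e+|\nabla\xi|)$.

For every tangent vector z we have $\big||dX(z)|-|d\tilde X(z)|\big|\le|d\xi(z)|$. So the projection of dX to the tangent plane of $\tilde X$ has singular values $1+O(e+|\nabla\xi|)$. It preserves orientation, so it lies within $O(e+|\nabla\xi|)$ of a rotation.

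A rotation has no trace-free symmetric part. Thus the tangential part of U satisfies the conformal Killing equation with error $O(|U|+e+|\nabla\xi|)$. This equation is elliptic, so (b) gives
$$\|U\|_{H^1}^2\le C\big(\|U\|_2^2+s\|U\|_2+\|\nabla\xi\|_2^2\big)+o(s^2). \tag{5.4}$$
In particular U→0 in H¹.

By Rellich compactness and infinitesimal rigidity of the spheroid, for each η>0 we eventually have
$$\|U\|_2\le\eta\|U\|_{H^1}+C_\eta\|\operatorname{sym}(d\tilde X\cdot dU)\|_1.$$
Since $2\operatorname{sym}(d\tilde X\cdot dU)=g-\tilde g-dU\cdot dU$, this gives $\|U\|_2\le2\eta\|U\|_{H^1}+C_\eta\|\nabla\xi\|_2$. Substituting in (5.4), for small η,
$$\limsup s^{-2}\|U\|_{H^1}^2\le C\eta^2+C_\eta(\gamma+\gamma^2). \tag{5.5}$$

**(d) The energy.** We have $h(\tilde\nu)\ge\tilde\nu\cdot X$. Hence (F1) and (F2) give
$$M(g)-M(\tilde g)\ge2\int\tilde K\,\tilde\nu\cdot U\,d\tilde\mu=\frac12\int\tilde\Pi\cdot(g-\tilde g-dU\cdot dU)\,d\tilde\mu.$$
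The right side is at least the first variation of M in the direction ξ, minus $C\|dU\|_2^2$.

Let $\tilde\theta$ be the minimizing angle in (1.1) for $\tilde\tau$. For τ, use the competitor $\theta=\tilde\theta+\vartheta$ with |ϑ|≤1. The integral in (1.1) then exceeds its value at $(\tilde\tau,\tilde\theta)$ by at most its first variation in ξ plus
$$\int\big(\vartheta\Delta\xi+C\vartheta^2+C|\nabla\xi|^2\big)d\mu.$$
Take $\vartheta=-c\,\overline{\Delta\xi}$, apply (5.5), and take the infimum over η. ∎

**Proposition 3.** *Suppose ξ≠0, ξ⊥ℋ, and $s^2:=\|\xi\|_{H^1}^2+[\Delta\xi]\to0$. Then eventually*
$$8\pi\big(E_r(\tau)-E_r(\tilde\tau)\big)>\int\xi\,\mathcal L_r(\tilde\tau)\,d\omega.$$

*Proof.* It suffices to argue along subsequences. Let ξ/s converge weakly in H¹ to φ. The functions ξ/s are uniformly bounded, and Δξ/s is the sum of a term bounded in L² and a term tending to zero in L¹. Hence φ∈H². Testing Δξ/s against ξ/s−φ shows that the convergence is strong in H¹.

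If φ=0, then $[\Delta\xi]=(1-o(1))s^2$, and Lemma 2 with γ=0 gives the claim.

If φ≠0, let $q(\varphi,\psi)=\int\varphi\,\mathcal L'\psi\,d\omega$. This form is continuous on H², and q(φ,φ)>0 by (5.1), because φ⊥ℋ. Choose a smooth ψ with $\|\psi-\varphi\|_{H^2}\le\gamma\le1$.

Apply Lemma 2 with $\tilde\tau+s\psi$ in place of $\tilde\tau$. The constant $C_1$ can be taken independent of γ. Then expand $E_r$ and $\mathcal L_r$ along the smooth path $\tilde\tau+s\psi$. We find that the difference of the two sides in the proposition is at least
$$s^2\big(\tfrac12q(\psi,\psi)+q(\varphi-\psi,\psi)-\kappa(\gamma)-o(1)\big).$$
For small γ this is eventually positive. ∎

## 6. The reduced energy

By (5.1), (F1) and the implicit function theorem, for a in any fixed ball and r small there is a smooth family
$$\tau_{r,a}=a\cdot x+O(\varepsilon),\qquad\tau_{r,a}-a\cdot x\perp\mathcal H,\qquad\mathcal L_r(\tau_{r,a})\in\mathcal H.$$
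Put $F(r,a)=E_r(\tau_{r,a})$. This function is smooth and O(r²).

**These functions are admissible.** After rescaling, the filling $\{x^0=r,\ |x|\le r\}$ converges smoothly to the flat unit ball. There a·x solves Jang's equation. Its generalized mean curvature is W times the mean curvature of a spheroid [WY, Theorem 4.1], so it is positive. The linearized Dirichlet problem is elliptic with no zeroth order term, and hence invertible. So solvability and positivity persist for small r.

**Expansion of F.** Any smooth family $\tau=a\cdot x+O(\varepsilon)$ can be written as
$$\tau=\text{const}+\tau_{r,a'}+\xi,\qquad a'=a+O(\varepsilon),\quad\xi\perp\mathcal H,\quad\xi=O(\varepsilon).$$
By Proposition 3 and Taylor's theorem,
$$0\le E_r(\tau)-F(r,a')\le C\|\xi\|_{C^5}^2. \tag{6.1}$$
Apply this to the families of Theorem 0. In case (M) it gives $F=r^2G+o(r^2)$.

In case (V) those families satisfy $\mathcal L_r(\tau)=O(r^3)$. So $\xi=O(r^3)$ by (5.1), and $F(r,a')=r^4G(a)+o(r^4)$. Since F=O(r²), we have $F(r,a')-F(r,a)=O(r^4)$. Therefore F=O(r⁴) for every a, and the same difference is in fact O(r⁶).

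In both cases, then,
$$r^{1-k}F(r,a)\ \text{ is smooth up to } r=0,\ \text{ where it equals } G(a). \tag{6.2}$$

Finally take τ=a·x and $b=\sqrt{1+|a|^2}$ in (4.1). Then $M-\Phi_b=O(\varepsilon^2)$ by (2.2), and Z=O(ε²). With (6.1),
$$8\pi F(r,a)=\mathfrak m\sqrt{1+|a|^2}+\mathbf p\cdot a+O(\varepsilon^2). \tag{6.3}$$

## 7. Excluding unbounded boosts

**Proposition 4.** *Suppose V is timelike. Along a sequence r→0, let (τ,b) be balanced, with $\tau\in\mathcal C_r$ and $E_r(\tau)\le Cr^{k-1}$. Then Z=O(ε) and b is bounded.*

*Proof.* By (4.2), $J\le Cr^{k-1}$. Since 𝔪 and α are O(ε), we get Z=O(ε), and Lemma 1 applies.

Let ℓ(v) be $\frac{4\pi}3V(e_0+v^ie_i)$ in case (M) and $\frac1{90}V(e_0+v^ie_i)$ in case (V). Since V is timelike, ℓ>0 on the closed unit ball.

**Case (M).** By (6.2) and (6.3), $\mathfrak m+\mathbf p\cdot v=8\pi\varepsilon\ell(v)+o(\varepsilon)$. Lemma 1 gives |v|≤1+o(1), so (4.4) gives J≥cε. Then (4.2) bounds b.

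**Case (V).** By (6.2), (6.3) and smoothness in r, the vector $\varepsilon^{-2}(\mathfrak m,\mathbf p)$ has a limit $(\mathfrak m_*,\mathbf p_*)$. So (4.4) gives Z=O(ε²), and Lemma 1 holds with s=O(ε).

Suppose b→∞ along a subsequence. Changing the linear part of u by O(ε), we can write
$$u=v_r\cdot x+\varepsilon\varphi_r,\qquad|v_r|^2+b^{-2}=1,$$
with $\varphi_r$ bounded in H¹. Pass to a subsequence along which $v_r\to v$ with |v|=1, $\varphi_r\rightharpoonup\varphi$ in H¹, and $(N-1)/\varepsilon\rightharpoonup n$ in L².

Put $u_0=v\cdot x$ and write $\Delta=\Delta_0+\varepsilon\Delta_2+O(r^3)$. The definition of N gives
$$(1-u_0^2)\,n=\nabla u_0\cdot\nabla\varphi+u_0\varphi-\tfrac12\sigma_2(\nabla u_0,\nabla u_0). \tag{7.1}$$
Also R/ε converges in distributions to
$$R_2=(\Delta_0+2)\varphi+\Delta_2u_0+(H_2+2n)u_0. \tag{7.2}$$

Test the maximum in Z with ϑ=εζ for smooth ζ. After division by ε², this contributes $-\int(\zeta R_2+\zeta^2)d\omega$ in the limit. Hence $R_2\in L^2$, so φ∈H², and
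$$\liminf\frac J{\varepsilon^2}\ge\mathcal D(v,\varphi):=\mathfrak m_*+\mathbf p_*\cdot v+\int\Big[\Big(n-\frac{H_2}2\Big)^2+\frac{R_2^2}4-\varphi\operatorname{div}\alpha_2\Big]d\omega. \tag{7.3}$$

We bound 𝒟 from below by approximating with timelike observers. For the moment let |v|<1 and let φ be any smooth function. Define n, $R_2$ and 𝒟 by (7.1)–(7.3), and put
$$b=(1-|v|^2)^{-1/2},\qquad\tau=b(v\cdot x+\varepsilon\varphi).$$
For this family $J/\varepsilon^2\to\mathcal D(v,\varphi)$. By (6.1) and (6.2), $E_r(\tau)\ge\varepsilon^2(G(bv)-o(1))$.

Fix a solution Y of the linearized embedding equation $2\operatorname{sym}(dx\cdot dY)=\sigma_2$. Let χ be the first variation of the trace-free second fundamental form of x+εY. In the rest frame of the limiting round sphere, the Minkowski embedding with time function τ is, up to an isometry,
$$\big(\varepsilon(\varphi-v\cdot Y),\ x+\varepsilon Y\big)+o(\varepsilon).$$
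By the description of $B_\pm$ in Section 2, their trace-free parts are $\varepsilon\chi_\pm/(b\pm\tau)+o(\varepsilon)$, where
$$\chi_\pm=\chi\pm\mathring\nabla^2(\varphi-v\cdot Y)$$
and $\mathring\nabla^2$ is the trace-free Hessian. Since $-\det B\le\frac12|\mathring B|^2$, identities (2.2) and (4.1) give
$$\frac{8\pi G(bv)}b\le\mathcal D(v,\varphi)+\frac14\sum_\pm\int\frac{1-|v|^2}{1\pm v\cdot x}|\chi_\pm|^2d\omega. \tag{7.4}$$
By density, (7.4) holds for all φ∈H².

Return to our limit (v,φ) with |v|=1. Apply (7.4) to (tv,tφ) and let t↑1.

- The left side tends to 8πℓ(v).
- The weight in the integral is at most 2 and tends to zero almost everywhere. So the integral tends to zero.
- By (7.1), n is replaced by $t^2(1-u_0^2)n/(1-t^2u_0^2)$, which tends to n in L². So $\mathcal D(tv,t\varphi)\to\mathcal D(v,\varphi)$.

Thus $\mathcal D(v,\varphi)\ge8\pi\ell(v)>0$. For the original sequence, (7.3) and (4.2) now give $E_r(\tau)\ge cb\varepsilon^2$. This contradicts b→∞. ∎

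## 8. Proof of Theorem A

Suppose first that V is timelike. Then G is proper. It is a linear function of a plus a convex function, with positive derivative, of $\sqrt{1+|a|^2}$. In case (V) this uses $V(e_0)\ge|\mathsf E|^2$. So the Hessian of G is positive definite.

By (6.2), there is a smooth curve a(r) with $a(0)=a_*$ and the following property. On any fixed ball about $a_*$, a(r) is the unique minimizer of F(r,·) for all small r.

We claim that, for small r, $\tau_{r,a(r)}$ is the unique minimizer of $E_r$ on $\mathcal C_r$ modulo constants. Otherwise there is a sequence r→0 and functions $\tau\in\mathcal C_r$ such that
$$E_r(\tau)\le F(r,a(r)),\qquad\tau-\tau_{r,a(r)}\ \text{ is not constant}.$$

Balance τ. By Proposition 4, b is bounded and Z→0. By Lemma 1, after subtracting a constant we can write
$$\tau=\tau_{r,a'}+\xi,\qquad a'\text{ bounded},\qquad\xi\perp\mathcal H,\qquad\|\xi\|_{H^1}^2+[\Delta\xi]\to0.$$
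Pass to a subsequence along which a′ converges. Since $\mathcal L_r(\tau_{r,a'})\in\mathcal H$, Proposition 3 gives
$$E_r(\tau)\ge F(r,a')\ge F(r,a(r)).$$
Equality throughout forces ξ=0 and a′=a(r). This is a contradiction, and the claim follows.

The minimizer is admissible by Section 6. It solves the optimal embedding equation because $\mathcal C_r$ is open. Thus
$$m_{WY}(\Sigma_r)=rF(r,a(r)).$$
Together with (6.2), this proves part (2), and part (1) for timelike V.

If V is null or zero, then inf G=0. For each fixed a and small r, positivity of the mass and admissibility of $\tau_{r,a}$ give
$$0\le r^{-k}m_{WY}(\Sigma_r)\le r^{1-k}F(r,a)\longrightarrow G(a).$$
Taking the infimum over a completes the proof of part (1). ∎
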